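\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Rationally convex surfaces in prescribed isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every ribbon surface of genus $g\ge2$ in $\C^2$ is smoothly isotopic to a rationally convex surface that has only hyperbolic complex tangencies and no attached Riemann surfaces. Such surfaces thus exist in infinitely many isotopy classes for each $g\ge2$, and this range is optimal. An arbitrary closed oriented surface has a representative of the same kind after adding trivial handles. We also show that every closed non-orientable surface with a Lagrangian embedding in $\C^2$ has infinitely many up to smooth isotopy.
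\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The question studied here is which smooth isotopy classes of surfaces in $\C^2$ have a rationally convex representative. Recall that a compact subset of $\C^2$ is \textbf{rationally convex} if its complement is a union of algebraic curves. Unless otherwise stated, our closed surfaces are connected and oriented.

An elliptic complex tangency rules out rational convexity, and a surface of genus $g$ whose complex tangencies are all hyperbolic has exactly $2(g-1)$ of them. This excludes spheres. A rationally convex torus of this type is totally real. It is therefore Lagrangian for a K\"ahler form by Duval--Sibony \cite{DS}, and unknotted by Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}.

Dimitroglou Rizell--Lawrence \cite[Theorem 1.3]{DL} constructed rationally convex surfaces with only hyperbolic tangencies in each genus $g\ge2$, with the further property that no non-constant compact Riemann surface is \textbf{attached} to them. In other words, a continuous map from a compact Riemann surface that is holomorphic in the interior and sends the boundary into the surface is constant. Their basic examples are unknotted. They also obtain any given finite number of isotopy classes, provided that $g$ is large enough in terms of that number.

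Call a surface of genus $g$ in $\C^2$ \textbf{realisable} if it is smoothly isotopic to a surface that
\begin{itemize}
\item is rationally convex;
\item has precisely $2(g-1)$ complex tangencies, all hyperbolic;
\item is exact Lagrangian for a K\"ahler form that degenerates only at these points; and
\item has no non-constant compact Riemann surface attached to it.
\end{itemize}
A \textbf{ribbon surface} is a surface obtained from a trivial link of two-spheres by surgery along three-dimensional one-handles; see \cite{Kam}. Our main result is proved in Subsection \ref{sec:ribbon}.

\begin{thm}\label{thm:ribbon}
Every ribbon surface of genus $g\ge2$ is realisable. In particular, for each fixed $g\ge2$, the group of every knot in $S^3$ is the fundamental group of the complement of a realisable surface of genus $g$, and there are infinitely many realisable isotopy classes of genus $g$.
\end{thm}

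This settles the question for ribbon surfaces. One of them is isotopic to a rationally convex surface with only hyperbolic tangencies if and only if it has genus at least two or is the unknotted torus. For general surfaces we prove that there is no stable obstruction.

\begin{thm}\label{thm:stable}
For every closed surface $\Sigma\subset\C^2$ there is a $k_0$ such that the connected sum of $\Sigma$ with $k$ unknotted tori is realisable for all $k\ge k_0$. Hence rational convexity imposes no restriction on the fundamental group of the complement of a closed oriented surface.
\end{thm}

Further isotopy classes are obtained by twisted rim surgery, which preserves the genus and is recalled in Section \ref{sec:rim}.

\begin{thm}\label{thm:rim}
The surfaces in Theorems \ref{thm:ribbon} and \ref{thm:stable} remain realisable after any finite sequence of oriented one-handle attachments and twisted rim surgeries along non-separating curves. In particular, the group of every twist-spun knot occurs for a realisable surface of each genus $g\ge2$.
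\end{thm}

We do not know whether \emph{every} surface of genus at least two is realisable, i.e.~whether one can take $k_0=0$ in Theorem \ref{thm:stable} for all such surfaces.

The closed connected surfaces with a Lagrangian embedding in $(\C^2,\omega_0)$ are the torus and the non-orientable surfaces whose Euler characteristic is a negative multiple of four \cite{Giv,Aud,She,Nem}. According to \cite[Corollary 6.3]{DL}, some of the latter have several embeddings up to smooth isotopy. We show that uniqueness holds for the torus alone.

\begin{thm}\label{thm:nonor}
For every $k\ge1$, the closed non-orientable surface of Euler characteristic $-4k$ has infinitely many Lagrangian embeddings in $(\C^2,\omega_0)$ up to smooth isotopy. Each dihedral group of order $2n$, with $n\ge 3$ odd, is the fundamental group of the complement of one of them.
\end{thm}

The knotted surfaces in \cite{DL} come from Dimitroglou Rizell's approximation of totally real concordances by Lagrangian ones \cite{DR24}. The number of Legendrian stabilisations used there depends on the concordance, and each stabilisation costs a hyperbolic point. Golovko's endoconcordances \cite{Gol} rely on the same approximation, while Guadagni \cite{Gua} has realised one particular concordance with five stabilisations. Our approach is to use the same two singular points repeatedly. We begin with an immersed Lagrangian surface that meets itself along circles and has open Whitney umbrellas of both signs. Moving an umbrella across one of the circles separates the two sheets, and its sign decides in which direction. The umbrella survives and can be moved on to the next circle; see Proposition \ref{prp:resolve}. The same move makes the surface exact, so that neither the approximation theorem nor Lin's exact cap \cite{Lin} is needed.

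Several ingredients come from earlier work. Umbrellas on Lagrangian surfaces were studied by Givental \cite{Giv} and Nemirovski--Siegel \cite{NS}. Sauvaget \cite{Sau} and Lin \cite{Lin} built Lagrangians from families of plane curves. Stabilisations are used to overcome constraints on area in \cite{EM,DR24,Gua}, and the closed front with everywhere positive slope that underlies Section \ref{sec:resolve} is familiar from Colin--Ferrand--Pushkar \cite{CFP}. Lemma \ref{lma:torus} is a Lagrangian version of Satoh's tube construction \cite{Sat}. All of the complex analysis is taken from \cite{DL}.

\section{Lagrangian surfaces with open Whitney umbrellas}

We use base coordinates $(x,t)$ and fibre coordinates $(y,p)$ on $T^*\R^2$, with symplectic form $dx\wedge dy+dt\wedge dp$. A properly embedded disc in a four-ball is called \textbf{trivial} if the pair is diffeomorphic to the standard one. Two trivial discs with the same boundary are isotopic relative to the boundary, and the same holds for trivial systems of discs; see \cite{Kam}.

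\subsection{The local model}\label{sec:model}
The model is swept out by a plane curve that develops a loop of increasing area. Fix the following smooth functions:
\begin{itemize}
\item an even function $Y(u)\ge0$ supported in $[-1,1]$, with $Y'<0$ on $(0,1)$ and $Y=1-u^2$ near $0$;
\item a family of odd functions $X_\tau(u)$, $\tau\in[-1,1]$, with $X_\tau=u^3-\tau u$ for $|u|\le1$, $\del_uX_\tau>0$ for $|u|\ge1$, and $X_\tau=u$ for $|u|\ge3$; and
\item a function $\beta(x)\ge0$ supported in $[-3,3]$, with integral one.
\end{itemize}
Set
$$m(\tau)=\int_\R Y\,dX_\tau,\qquad H_\tau(u)=\int_{-\infty}^uY\,dX_\tau-m(\tau)\int_{-\infty}^{X_\tau(u)}\beta(x)\,dx,$$
so that $H_\tau(u)=0$ for $|u|\ge3$. For $\tau>0$ the curve $(X_\tau,Y)$ has a loop of area
$$a(\tau)=-\int_{-\sqrt\tau}^{\sqrt\tau}Y\,dX_\tau=2\int_0^{\sqrt\tau}|Y'(u)|\,(\tau u-u^3)\,du.$$
Thus $a>0$ and $a'>0$ on $(0,1]$, and $m(1)=-a(1)<0$.

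A \textbf{profile} is a pair of smooth non-decreasing functions $\tau(t)\in[-1,1]$ and $\rho(t)\ge0$ such that
\begin{equation}\label{eq:profile}
\tau'>0\text{ where }|\tau|<1,\qquad \rho>0\text{ where }\tau\ge0,\qquad \rho'>0\text{ where }\tau=1.
\end{equation}
Its \textbf{trace} is the map $(u,t)\mapsto(x,y,t,p)$ given by
\begin{equation}\label{eq:trace}
x=X_\tau(u),\qquad y=\rho\cdot\big(Y(u)-m(\tau)\beta(x)\big),\qquad p=\del_t\big(\rho H_\tau(u)\big)-y\,\del_tx.
\end{equation}
The \textbf{smoothing} of the trace is obtained by subtracting $\rho\,\sigma(u)\chi(\tau)$ from $p$. Here $\sigma$ and $\chi$ are supported in $(-1,1)$ and bounded by one, $\sigma$ is odd and non-negative on $[0,1]$, $\sigma'(0)>0$, $\chi\ge0$, and $\chi(0)>0$. Different choices are connected by linear interpolation.

\begin{lma}\label{lma:model}
The trace of a profile is injective and satisfies $y\,dx+p\,dt=d(\rho H_\tau)$. It lies in the zero section for $|u|\ge3$ and where $\rho=0$. It is an immersion except at $u=\tau=0$, and its smoothing is an embedding.
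\end{lma}
\begin{proof}
The formula and the claim about the zero section follow from \eqref{eq:trace}.

Suppose that $u\ne u'$ give the same $(x,y)$ at time $t$. Then $\tau>0$, since otherwise $X_\tau$ is injective. Hence $\rho>0$ and $Y(u)=Y(u')$, which together with $X_\tau(u)=X_\tau(u')$ forces $\{u,u'\}=\{\pm\sqrt\tau\}$. We have $x=0$ along the two curves $u=\pm\sqrt{\tau(t)}$, so differentiating $\rho H_\tau$ along them gives
$$p(\sqrt\tau,t)-p(-\sqrt\tau,t)=-\frac{d}{dt}\big(\rho\,a(\tau)\big).$$
This is negative by \eqref{eq:profile}, and the smoothing can only decrease it. Both maps are therefore injective.

If $\del_ux=0$, then $\tau\ge0$ and $u=\pm\sqrt{\tau/3}$. At such a point $\del_uy=\rho Y'(u)$, which vanishes only for $u=\tau=0$. There the trace has $\del_up=\del_ty\,\del_ux-\del_uy\,\del_tx=0$, so its smoothing has $\del_up<0$.
\end{proof}

Fix a profile $(\tau_*,\rho_*)$ that equals $(-1,0)$ for $t\le1$, equals $(t-3/2,1)$ near $t=3/2$, and equals $(1,t)$ for $t\ge2$. All traces and smoothings satisfy
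\begin{equation}\label{eq:bound}
|y|+|p|\le C\,(\rho+\rho'+\rho\tau')
\end{equation}
for a fixed constant $C$. We can thus fix $M$ such that $|y|,|p|<M\epsilon$ whenever $\rho\le3\epsilon$, $\rho'\le\epsilon\max\rho_*'$, and $\tau'\le\max\tau_*'$.

\subsection{Sources and double circles}
Let $S$ be a closed connected oriented surface, and let $\iota\colon S\to\C^2$ be a smooth map with $\iota^*\omega_0=0$ and image $L$.

A \textbf{source} of $L$ is a symplectic chart defined near a box
$$Q_\epsilon=\{|x|\le4,\ -1\le t\le3,\ |y|,|p|\le M\epsilon\},\qquad\epsilon>0,$$
in which the surface consists precisely of the trace of $(\tau_*,\epsilon\rho_*)$. We use the same word for the rectangle $\iota^{-1}(Q_\epsilon)\subset S$. The \textbf{sign} of the source is positive if $(u,t)$ are oriented coordinates on $S$, and negative otherwise. A diffeomorphism that multiplies the symplectic form by a positive constant takes sources to sources, as one sees by rescaling the fibres.

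A \textbf{double circle} is a circle along which exactly two sheets meet, and near which they are given by
\begin{equation}\label{eq:circle}
\{y=p=0\}\quad\text{and}\quad\{y=t=0\}
\end{equation}
in a symplectic chart with values in $T^*(S^1_x\times\R_t)$. It has two smooth \textbf{resolutions}, obtained by replacing the first sheet with the graph of $\pm b(t)\,dx$, where $b$ is a small bump function with $b(0)>0$. They are the products of $S^1$ with the two ways of making a crossing in the $(t,p)$-plane into an overcrossing. Once we have chosen which sheet comes first, a resolution is thus specified by an orientation of the circle, namely the one on which the one-form is positive. The resolutions are not Lagrangian.

\begin{dfn}
We call $L$ a \textbf{Lagrangian with sources} if it is equipped with finitely many disjoint sources outside of which $\iota$ is an immersion, and if its self-intersections consist of finitely many double circles. It is \textbf{embedded} if there are no double circles. Its \textbf{smoothing} is obtained by smoothing each source. Its \textbf{action class} is $[\iota^*\lambda]\in H^1(S;\R)$, where $d\lambda=\omega_0$, and it is \textbf{exact} if this class vanishes.
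\end{dfn}

\subsection{From umbrellas to hyperbolic complex tangencies}
Let
$$T_{-1,2}=\left\{\left(\sqrt{2/3}\,e^{i\theta},\sqrt{1/3}\,e^{-2i\theta}\right)\right\}\subset S^3.$$
This is a Legendrian unknot with ${\tt tb}=-2$ and ${\tt rot}=\pm1$. We need three results of Dimitroglou Rizell--Lawrence.
\begin{enumerate}
\item[(A)] \cite[Lemma 4.1 and Proposition 4.2]{DL} There is a smooth disc $\Sigma_0\subset B^4$, graphical over a disc in the first coordinate line, that agrees with the cone over $T_{-1,2}$ near $\del B^4$. Its only complex tangency is a flat hyperbolic one at the origin. Moreover, $d^c\psi|_{T\Sigma_0}=0$ for a smooth function $\psi\ge0$ that vanishes precisely at the origin, is strictly plurisubharmonic and has no critical points elsewhere, and satisfies $i\del\delbar\psi=\omega_0$ near $\del B^4$.
\item[(B)] \cite[Theorem 3.1]{DL} Let $\Sigma\subset\C^2$ be a closed surface that is totally real outside a finite set $H$ of flat hyperbolic tangencies. Let $\omega$ be a smooth closed two-form on $\C^2$ that is K\"ahler outside $H$ and vanishes on $T\Sigma$. Suppose that near $H$ we have $\omega=i\del\delbar\psi$, where $\psi\ge0$ vanishes precisely on $H$, has no other critical points, and satisfies $d^c\psi|_{T\Sigma}=0$. Then $\Sigma$ is rationally convex.
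\item[(C)] \cite[Lemma 5.5]{DL} If, in addition, a primitive of $\omega$ is exact on $\Sigma$, then every compact Riemann surface attached to $\Sigma$ is constant.
\end{enumerate}

The exchange of umbrellas for cones in the next lemma is due to Nemirovski--Siegel \cite{NS}. We go through it in order to control the isotopy class.

\begin{lma}\label{lma:cones}
Let $L$ be an embedded Lagrangian with sources, of genus $g$.
\begin{enumerate}
\item After a Lagrangian modification near its singular points, $L$ is a translate of the cone over $T_{-1,2}$ in a small round ball around each of them. Replacing these cones with rescaled copies of $\Sigma_0$ gives a surface $\Sigma$ that is isotopic to the smoothing of $L$. In particular, there are $2(g-1)$ sources.
\item If $L$ is exact, then its smoothing is realisable.
\end{enumerate}
\end{lma}
\begin{proof}
(1): After a shift of $t$, a fibrewise translation by a closed one-form, and a rescaling of the fibres, the singularity of a source becomes the open Whitney umbrella
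$$(x,y,t,p)=\left(u^3-tu,\,-u^2,\,t,\,-\tfrac23u^3\right).$$
It is invariant under the Liouville field $V=\frac15(3x\del_x+2y\del_y+2t\del_t+3p\del_p)$. We work in the interior of a small box
$$D=\{|t|\le r^2,\ |y|\le4r^2,\ |x|,|p|\le100r^3\},$$
whose boundary is transverse to $V$.

Let $V_0$ be the radial Liouville field, and write $V-V_0$ as the Hamiltonian vector field $X_q$ of a quadratic form $q$. Take a function $f$ of the radius, with values in $[0,1]$, that vanishes near the origin and equals one outside a small ball in $D$. The Liouville field
$$V_0+X_{fq}=(1-f)V_0+fV+qX_f$$
is transverse to all round spheres, since $X_f$ is tangent to them. Flowing the link of the umbrella backwards along this field gives a Lagrangian that is a radial cone near the origin. The link is a Legendrian unknot with ${\tt tb}=-2$ and ${\tt rot}=\pm1$ by \cite{NS}, and so it is Legendrian isotopic to $T_{-1,2}$ by \cite{EF}. After inserting the Lagrangian cylinder induced by this isotopy \cite{Cha}, we have the cone over $T_{-1,2}$ near the origin. Every germ of a symplectomorphism fixing a point is the germ of a Hamiltonian diffeomorphism with small support, and the cone is invariant under dilations. We may hence assume that the chart is a translation near its centre. We then insert $\Sigma_0$.

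The resulting disc in $D$ is trivial, as it is the union of the graphical disc $\Sigma_0$ and the trace of an isotopy of its boundary. If $\sigma$ and $\chi$ are small and have small supports, the smoothing of $L$ meets $D$ in a disc with the same boundary. That disc is swept out by an isotopy of arcs in the slices $\{t=\mathrm{const}\}$, the first of which is a graph over the $x$-axis. It is thus trivial as well, and the two discs are isotopic.

(2): Let $\omega$ be the rescaled form $i\del\delbar\psi$ from (A) inside the round balls, and $\omega_0$ outside them. Then $\Sigma$ is rationally convex by (B). The complement of the balls is simply connected, so a primitive of $\omega$ differs from $\lambda$ by an exact form there. Every loop in $\Sigma$ can be moved off the modified discs, and hence $\Sigma$ is exact. Now apply (C).
\end{proof}

\section{Resolving double circles}\label{sec:resolve}

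The following proposition is the main step of the paper. It places no bound on the number of double circles.

\begin{prp}\label{prp:resolve}
Let $L$ be a Lagrangian with sources, and let $\mathcal C\subset S$ be the preimage of its double circles. Assume that some component of $S\setminus\mathcal C$ contains sources of both signs. Choose a resolution of each double circle. Then there is an embedded Lagrangian with sources $\tilde L$, parametrised by $S$, such that
\begin{itemize}
\item $\tilde L$ has the same number of sources of each sign as $L$;
\item $\tilde L$ has the same action class as $L$; and
\item the smoothing of $\tilde L$ is isotopic to the chosen resolution of the smoothing of $L$.
\end{itemize}
\end{prp}
\begin{proof}
We remove the double circles one at a time. Let $\Omega$ be the given component of $S\setminus\mathcal C$. Choose a circle $c\subset\mathcal C$ in its boundary, together with a side of $c$ that belongs to $\Omega$. We regard the sheet through $c$ as the first one, so that the chosen resolution is an orientation of $c$.

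\emph{The choice of source:} Take a source $Q_\epsilon$ in $\Omega$. For $t\le1$ the surface is the zero section, with coordinates $(x,t)$. The complement of the sources in $\Omega$ is connected, so we can prolong the rectangle through its edge $\{t=-1\}$ to an embedded strip in $S$ with $|x|\le4$ and $t\ge-9$. We do this so that the strip avoids the other sources, reaches $c$ from the chosen side, and meets $\mathcal C$ exactly in the segment $\{t=-3\}\subset c$. Extend the coordinates to a thin annulus
$$A=(\R/10\Z)_x\times[-4,-2]_t$$
around $c=\{t=-3\}$.

Along $c$ the vector $\del_t$ points to the chosen side. The direction of $\del_x$ along $c$ is therefore determined by the sign of the source. Since both signs are available, we can arrange that $\del_x$ gives the chosen orientation of $c$.

Let $P$ be the union of $A$ and the part $\{t\le0\}$ of the strip. It is an embedded Lagrangian surface. By the relative form of Weinstein's neighbourhood theorem, it has a neighbourhood $U=\{|y|,|p|<\kappa\}\subset T^*P$ whose coordinates agree with those of the source for $t\ge-1$, and in which the second sheet through $\iota(c)$ is
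$$N=\{t=-3,\ y=0\}.$$
Here we use that the second sheet in \eqref{eq:circle} is the conormal bundle of the circle, and that this description is invariant under changes of the base coordinates. For $\kappa$ small, $U$ misses the other sources and meets $L$ only in $P\cup N$. Fix a bump function $0\le b(t)<\kappa/2$ supported in $(-4,-2)$, with $b(-3)>0$.

\emph{Moving the umbrella:} For $\delta>0$ small, take a profile with $\tau(t)=\tau_*(t+8)$ and
$$\rho(t)=\delta\rho_*(t+8)\ \text{ for }t\le0,\qquad 0<\rho'\le\epsilon\ \text{ on }[0,2],\qquad\rho(t)=\epsilon t\ \text{ for }t\ge2.$$
It exists because the mean slope of $\rho$ on $[0,2]$ has to be $\epsilon-4\delta\in(0,\epsilon)$. Replace the strip, including the old source, with the trace of this profile. Nothing changes near the boundary of the strip. The new trace lies in $Q_\epsilon$ for $t\ge-1$ by the choice of $M$. For $t\le0$ it satisfies $|y|+|p|=O(\delta)$ by \eqref{eq:bound}, and so it lies in $U$. Denote the resulting surface by $L'$. By Lemma \ref{lma:model}, the only self-intersections of $L'$ in $U\cup Q_\epsilon$ are those between the modified sheet and $N$. There is a new source $Q_\delta$ over $-9\le t\le-5$, with the same sign as the old one.

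\emph{Separating the sheets:} We have $\tau=1$ over $A$. Since $m(1)=-a(1)$, the modified sheet satisfies
\begin{equation}\label{eq:nonneg}
y=\rho\cdot\big(Y(u)+a(1)\beta(x)\big)\ge0
\end{equation}
there, where $Y$ and $\beta$ are extended by zero outside the strip. As $\beta$ has integral one, there is a function $G$ on $\R/10\Z$ with $G'=\frac1{10}-\beta$. Translate the modified sheet fibrewise by $dF$, where
$$F(x,t)=a(1)\,\rho(-3)\,\frac{b(t)}{b(-3)}\,G(x),$$
and call the result $L''$. This translation is a symplectomorphism of $T^*P$ of size $O(\delta)$ that is supported over $A$. The sheet thus remains Lagrangian, injective, and inside $U$. Along $\{t=-3\}$ it now satisfies
\begin{equation}\label{eq:positive}
y=\rho(-3)\left(Y(u)+\frac{a(1)}{10}\right)>0.
\end{equation}
Hence it is disjoint from $N$. So $L''$ is a Lagrangian with sources that has one double circle fewer than $L$.

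\emph{The action class:} The one-form $\lambda+y\,dx+p\,dt$ is closed on $U\cup Q_\epsilon$, and the old and new sheets are homotopic in this set relative to their boundary. The form $y\,dx+p\,dt$ has the primitive $\epsilon\rho_*H_{\tau_*}$ on the old sheet, and the primitive $\rho H_\tau+F$ on the new one. These agree near the boundary. The periods of $\lambda$ are therefore unchanged.

\emph{The isotopy class:} In this step all sources are smoothed. First translate the modified sheet of $L'$ by the one-forms
$$(1-s)\,dF+s\,b(t)\,dx,\qquad s\in[0,1].$$
By \eqref{eq:nonneg} and \eqref{eq:positive}, we have $y>0$ along $\{t=-3\}$ for every $s$. This is thus an isotopy of embedded sheets in the complement of $N$, starting at $L''$.

Next keep the translation by $b(t)\,dx$ and deform the profile. Pass through $(\tau_*(t+s),\rho(t))$ as $s$ decreases from $8$ to $0$, and then interpolate linearly between $\rho$ and $\epsilon\rho_*$. Conditions \eqref{eq:profile} hold throughout, so the smoothed traces are embedded. As before, they lie in $Q_\epsilon$ for $t\ge-1$ and are $O(\delta)$-close to the zero section for $t\le0$. After the translation we have $y\ge b(-3)-O(\delta)$ along $\{t=-3\}$. This is positive for $\delta$ small, because $b$ was fixed before $\delta$. The isotopy thus avoids $N$. It ends at the original sheet translated by $b(t)\,dx$, which is the chosen resolution.

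\emph{Iteration:} The other double circles have not been touched. After $c$ and its partner are deleted from $\mathcal C$, the component containing $\Omega$ contains both sides of $c$. It therefore contains the new source, and again has sources of both signs. The proposition follows by induction.
\end{proof}

\section{Rim surgery and exactness}\label{sec:rim}

Let $c$ be an oriented simple closed curve on a surface $\Sigma\subset\C^2$. Identify a neighbourhood of $c$ in the pair $(\C^2,\Sigma)$ with $S^1\times(B^3,I)$, where $I$ is a diameter. Once orientations are fixed, the identification is determined up to isotopy by the linking number $n\in\Z$ of $\Sigma$ with $S^1\times\{q\}$, $q\notin I$. The \textbf{$n$-twisted rim surgery} along $c$ with a knot $K$ replaces $I$ by an arc of knot type $K$. The operation is due to Fintushel--Stern \cite{FS} and Kim \cite{Kim}. A totally real version of it, carried out in a Weinstein neighbourhood, is used in \cite{DR24}.

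Call a surface in $\C^2$ \textbf{admissible} if it is isotopic to the smoothing of an embedded Lagrangian with sources of both signs.

\begin{prp}\label{prp:admissible}
Let $\Sigma$ be admissible. Then
\begin{enumerate}
\item $\Sigma$ is realisable; and
\item every twisted rim surgery on $\Sigma$ along a non-separating curve is admissible.
\end{enumerate}
\end{prp}
\begin{proof}
We may assume that $\Sigma$ is the smoothing of an embedded Lagrangian $L$ with sources of both signs. Let $c\subset S$ be a non-separating simple closed curve that avoids the sources. Near $c$ there is a symplectic chart
$$\{x\in S^1,\ |t|\le1,\ |y|,|p|<\kappa\}$$
in which $L$ is the zero section and $c=\{t=0\}$. Let $\gamma$ be an immersed arc in the $(t,p)$-rectangle that agrees with $\{p=0\}$ near its ends and has only transverse double points. Replace the zero section with
$$S^1\times\{y=0\}\times\gamma.$$
We get a Lagrangian with sources that has one double circle for each crossing of $\gamma$. The complement in $S$ of the annulus around $c$ is connected and contains all sources, so Proposition \ref{prp:resolve} applies.

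A choice of resolutions makes $\gamma$ into a diagram of a knotted arc in $(t,p,y)$-space. The smoothing of the resulting embedded Lagrangian is the rim surgery on $\Sigma$ with this knot, with a twisting $n(c)$ that is determined by the chart. The action class changes by $\int_\gamma p\,dt$ times the Poincar\'e dual of $c$, up to a fixed sign.

(1): The integral $\int_\gamma p\,dt$ can be given any real value, by letting $\gamma$ make sufficiently many loops in the appropriate direction. Choose the resolutions so that the diagram is descending. The arc is then unknotted, and the isotopy class of the surface is unchanged. Performing this construction successively along non-separating curves that form a basis of $H_1(S)$, we make the action class vanish. Now apply Lemma \ref{lma:cones}.

(2): We must show that $n(c)$ can be made equal to any integer by an isotopy of $c$ in $S$. Let $\nu$ be the normal vector field along $\Sigma$ given by a Seifert hypersurface. Push-offs along $\nu$ have linking number zero with $\Sigma$. Outside the sources, the normal bundle is $J\,T\Sigma$, and so $\nu=Jv$ for a nowhere vanishing vector field $v$. The direction $\del_y$ along $c$ is homotopic to $J\dot c$ as a normal field. Hence $n(c)$ is, up to a fixed sign, the winding number of $\dot c$ relative to $v$.

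Since $\nu$ extends over each smoothed source without zeros, the index of $v$ around a source depends only on the local model. There are $2(g-1)>0$ sources, so this index is $-1$ by the Poincar\'e--Hopf theorem. Pushing $c$ across a source thus changes $n(c)$ by $\pm1$, with the sign determined by the side of $c$ towards which we push. As $c$ is non-separating, a source can always be reached from either side. Every integer is therefore attained.
\end{proof}

\section{Constructing knotted rationally convex surfaces}

\subsection{Attaching handles}
An oriented one-handle attached to an oriented surface in $\C^2$ is determined up to isotopy by the homotopy class of its core arc \cite{Boy,Kam}. We show that any such handle can be made Lagrangian at the cost of two sources.

The map $(t,x,y,z)\mapsto(x,ty,t,z)$ identifies the symplectisation $\big(\R_{>0}\times\R^3,d(t(dz-y\,dx))\big)$ with $\{t>0\}\subset T^*\R^2$. We use two standard Lagrangian cobordisms in it; see \cite{Cha,DR16} or \cite[Section 4.1]{NS}.
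\begin{itemize}
\item A Legendrian isotopy induces a cobordism that is smoothly the trace of the isotopy.
\item A \textbf{surgery} replaces two cusps of a front that face each other with two disjoint strands. It induces a cobordism that is smoothly the saddle given by the band between the cusps.
\end{itemize}

For $t\ge2$, a source is the cylinder over the Legendrian arc with front $(X_1,\epsilon H_1)$. This front has two cusps. Over each $x$ between them the middle branch has the largest slope, since $Y$ decreases with $|u|$. The front is hence a zigzag in the shape of the letter Z, without crossings. So a source is a singular cobordism from a straight Legendrian arc to its stabilisation, and the two signs of sources give the two signs of stabilisations. Its smoothing is swept out by an isotopy of unknotted arcs, and is thus a trivial disc in its box.

\begin{lma}\label{lma:handle}
Let $L$ be a Lagrangian with sources. Let $\alpha$ be an embedded arc that avoids the sources and double circles, and that meets $L$ exactly in its endpoints, where it is not tangent to $L$. Then $L$ can be modified in an arbitrarily small neighbourhood of $\alpha$ to a Lagrangian with sources, so that
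\begin{itemize}
\item two discs are replaced with an annulus that contains one source of each sign and no double points; and
\item the smoothing changes by the oriented one-handle with core $\alpha$.
\end{itemize}
\end{lma}
\begin{proof}
\emph{A model:} Start with the planes $\Pi_j=\{y=0,\ p=j\}$, $j=0,1$, oriented by $(-1)^jdx\wedge dt$. For $t>0$ they are cylinders over the Legendrian lines with fronts $\{z=j\}$. Replace each plane with the corresponding translate of the trace of $(\tau_*,\epsilon\rho_*)$, where $M\epsilon<1/2$. This gives two sources of opposite signs, and at $t=4$ we see two Z-shaped fronts, one above the other.

We continue from $t=4$ by compactly supported moves of fronts without crossings. Move the right cusp of the lower front so that it faces the left cusp of the upper one, and perform a surgery. The result consists of an arc that joins the two left ends and an arc that joins the two right ends, each with a single cusp. Move these two cusps so that they face each other, and perform a second surgery. We obtain two disjoint graphs, which we straighten to the original lines.

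The surface constructed agrees with $\Pi_0\cup\Pi_1$ outside a compact set. The smoothed sources are trivial discs and the fronts have no crossings, so its smoothing is isotopic to a surface in $\{y=0\}$. The latter is described by a band move across the strip between two lines, followed by the dual band move. It is $\Pi_0\cup\Pi_1$ with a straight tube in the $p$-direction. This tube is compatible with the orientations.

Choose $R>1$ such that the modification takes place in $\{|p|<R\}$. The conformally symplectic maps $(x,y,t,p)\mapsto(\delta x,\delta y,\delta^2t,p)$ preserve both planes. They move the modification into any given neighbourhood of the segment $[-R,R]$ of the $p$-axis.

\emph{Inserting the model:} Extend $\alpha$ slightly past its endpoints, and thicken it to a Lagrangian strip that meets $L$ transversely in these two points only. After adding a half twist to the strip if necessary, the two intersections have opposite signs. Choose coordinates $(y,p)$ on the strip so that the extended arc is $\{y=0,\ |p|\le R\}$ and the intersections are at $p=0$ and $p=1$. Take a Weinstein neighbourhood of the strip in which the two sheets of $L$ are cotangent fibres. These sheets are then $\Pi_0$ and $\Pi_1$ with opposite orientations, and we insert the model.
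\end{proof}

\subsection{Ribbon surfaces (Proof of Theorem \ref{thm:ribbon})}\label{sec:ribbon}
A ribbon surface is presented by disjoint oriented three-balls in $\C^2$, together with oriented one-handles attached to their boundaries. The cores of the handles cross the interiors of the balls transversely. The balls and handles form a connected graph whose first Betti number is the genus.

The isotopy class of the surface is determined by this graph and by the sequence of signed crossings with the balls along each core. Indeed, any two systems of equally many oriented balls are ambient isotopic. The complement of their boundaries has a free fundamental group, with a basis dual to the balls. The sequences of crossings thus determine the cores up to homotopy, and hence the handles up to isotopy.

\begin{lma}\label{lma:torus}
Every ribbon torus is isotopic to a resolution of a Lagrangian immersion of the torus whose self-intersections consist of finitely many double circles.
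\end{lma}
\begin{proof}
\emph{Simplifying the presentation:} The graph has a single cycle. Suppose that a ball outside the cycle is joined by a handle $h$ to a ball on the cycle. Sliding the end of an adjacent handle of the cycle along $h$ brings the first ball into the cycle. We may thus assume that the whole graph is a cycle. A ball can be split into two balls joined by a short handle, with its crossing points and handle ends distributed between them as we like. We may therefore also assume that each ball is crossed at most once.

The presentation is now encoded by distinct points on a circle. There is a point $s_i$ for each ball. For each ball that is crossed, there is also a point $s_i'$, with a sign, that records where the crossing occurs along the cores.

\emph{A Lagrangian tube:} Choose an immersion $\gamma\colon S^1\to\C$ with only transverse double points, among which are all pairs $(s_i,s_i')$. The signs of $\det(\gamma'(s_i),\gamma'(s_i'))$ can be prescribed freely. Choose $\zeta\colon S^1\to\C$ to be locally constant near the preimages of all double points, with equal values at the pairs $(s_i,s_i')$ and with different values at the other pairs. The curve $(\gamma,\zeta)$ in $\C^2$ then has precisely the double points $(s_i,s_i')$.

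Write $\omega_\C$ for the area form of $\C$. Extend $\gamma$ to an immersion $\Phi(s,q)$ of a thin annulus, with $\Phi(s,0)=\gamma(s)$ and $\Phi^*\omega_\C=ds\wedge dq$. For small $w\in\C$ put
$$\Psi(s,w)=\Big(\Phi\big(s,-\omega_\C(\zeta'(s),w)\big),\ \zeta(s)+w\Big).$$
This is an immersion. The two factors contribute the terms $\mp ds\wedge\omega_\C(\zeta'(s),dw)$ to $\Psi^*\omega_0$, and these cancel. What remains is the area form of the $w$-plane. The restriction of $\Psi$ to $\{|w|=r\}$ is thus a Lagrangian immersion.

Near $s_i$ and $s_i'$ we have $\Psi(s,w)=(\gamma(s),\zeta(s_i)+w)$. For $r$ small, the self-intersections of the torus are hence exactly the circles over the pairs $(s_i,s_i')$. They take the form \eqref{eq:circle} if we straighten the crossing of $\gamma$ by area-preserving coordinates $(t,p)$ and use action-angle coordinates in the $w$-plane.

\emph{The resolution:} Resolve each double circle by slightly increasing the radius $r=r(s)$ near $s_i$. The resulting torus bounds the immersed solid torus $\Psi(\{|w|\le r(s)\})$. The parts of this solid torus over short intervals around the points $s_i$ are disjoint balls, and the remaining parts are handles whose cores lie on $(\gamma,\zeta)$. The cores cross the $i$-th ball only at the parameter $s_i'$. The sign of the crossing is that of $\det(\gamma'(s_i),\gamma'(s_i'))$, up to a universal sign. For a suitable $\gamma$ we thus recover the given presentation.
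\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
Let $\Sigma$ be a ribbon surface of genus $g\ge2$. Choose a connected spanning subgraph of its presentation with exactly one cycle. This exhibits $\Sigma$ as a ribbon torus $T$ with $g-1\ge1$ further handles. By Lemma \ref{lma:torus} we may assume that $T$ is a resolution of an immersed Lagrangian torus $L_0$.

The surfaces $T$ and $L_0$ agree outside neighbourhoods $S^1\times B^3$ of the double circles. Inside each of these, $T$ is the product of $S^1$ with a trivial tangle of two strands. The fundamental group of the complement of such a tangle is generated by loops in $\del B^3$. We can therefore move the cores of the $g-1$ handles, including their endpoints, out of these neighbourhoods.

Attach the handles to $L_0$ by Lemma \ref{lma:handle}. We obtain a Lagrangian with sources whose smoothing has $\Sigma$ as a resolution. Each of the new annuli misses the double circles and contains sources of both signs. Proposition \ref{prp:resolve} shows that $\Sigma$ is admissible, and Proposition \ref{prp:admissible} that it is realisable.

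Finally, the spun two-knot of a knot $K\subset S^3$ is a ribbon sphere with the same group as $K$; see \cite{Kam}. Adding $g$ trivial handles gives a ribbon surface of genus $g$ with this group.
\end{proof}

\subsection{Arbitrary surfaces (Proof of Theorem \ref{thm:stable})}
Put $\Sigma$ in normal form \cite{Kam}. It is then given by an oriented unlink $\Lambda_-\subset\R^3$ and disjoint bands that turn it into an unlink $\Lambda_+$. The surface is recovered by closing up both ends of the saddle cobordism with trivial discs.

\emph{The saddles:} After shrinking the bands and taking a Legendrian approximation away from them, $\Lambda_-$ is Legendrian and each band move is a surgery on a pair of cusps. Add many stabilisations of both signs to each component of the complement of these cusps in $\Lambda_-$. By Fuchs--Tabachnikov \cite{FT}, smoothly isotopic Legendrian links become Legendrian isotopic after enough stabilisations. So both $\Lambda_\pm$ become Legendrian isotopic to split unions of stabilised standard unknots. By stabilising further we arrange that each component of $\Lambda_+$ has ${\tt rot}=0$. The surgeries give a Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$.

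\emph{The lower end:} Fill the standard Legendrian unlink by its standard Lagrangian discs, scaled so that they are cylindrical for $t\ge1/4$. Insert one source for each stabilisation of $\Lambda_-$, along disjoint horizontal segments of the front. The part $\{t\le1\}$ of a source is a piece of the zero section, so it fits into $\{t\ge1/2\}$ after a reparametrisation of $t$. Together with a Legendrian isotopy, this gives a filling of $\Lambda_-$ with sources of both signs. Its smoothing is a trivial system of discs.

\emph{The upper end:} By \cite{EF}, a component of $\Lambda_+$ with ${\tt tb}=-1-2j$ has a front without crossings that consists of $j+1$ stacked standard unknots joined by $j$ necks. Each neck is formed by two cusps facing each other. Surgery on these cusps yields $j+1$ standard unknots. Closing them up with trivial discs would give a trivial disc for the component, since all the moves are planar.

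We close up each standard unknot with a punctured Lagrangian torus instead. Move a product torus by a Hamiltonian isotopy so that it agrees with a Lagrangian plane near the origin. Choose a ray from the origin that meets it nowhere else. The complement of this closed ray is the symplectisation of the standard contact $\R^3$. The punctured torus is a Lagrangian cap of a standard unknot there, with compact projection to $\R^3$. Distant translates of it are disjoint, and they cap off the standard unlink.

Each of these caps changes the closed surface by a connected sum with the product torus, which is unknotted. The connected sum of $\Sigma$ with some number $k_0$ of unknotted tori is thus admissible. Further trivial handles can be added by Lemma \ref{lma:handle}, and they do not change the group. Proposition \ref{prp:admissible} finishes the proof. \qed

\subsection{Twisted rim surgeries (Proof of Theorem \ref{thm:rim})}
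The two preceding proofs show that the surfaces in question are admissible. The smoothing of a source is a trivial disc in its box, so the core of any handle can be moved off the sources. Lemma \ref{lma:handle} and Proposition \ref{prp:admissible} now show that both operations preserve admissibility, and that the resulting surfaces are realisable.

For the last claim, perform an $n$-twisted rim surgery with a knot $K$ on the unknotted surface of genus $g$. Let $G_K$ be the knot group and $\mu$ a meridian. The complement of the unknotted surface has group $\Z$, and the curve $S^1\times\{q\}$ represents $\mu^n$ in it. By the Seifert--van Kampen theorem, the new group is the quotient of $G_K$ obtained by making $\mu^n$ central. This is the group of the $n$-twist spin of $K$ \cite{Zee}. \qed

\subsection{Non-orientable Lagrangians (Proof of Theorem \ref{thm:nonor})}
Let $K$ be a knot and put $g=k+1$. The proof of Theorem \ref{thm:ribbon} and Lemma \ref{lma:cones} give a Lagrangian surface of genus $g$ with $2k$ cones over $T_{-1,2}$, whose complement has the group $G_K$.

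Nemirovski--Siegel \cite[Section 4.3]{NS} show that the Maslov indices $\pm2$ of such cones add up to zero, and that two cones with opposite indices can be replaced with Lagrangian M\"obius bands after a small perturbation of the rest of the surface. They also show that, once the surface is non-orientable, the cones can be replaced one at a time. We obtain a smooth embedded Lagrangian with Euler characteristic $(2-2g)-2k=-4k$.

Up to scaling and a unitary map, each M\"obius band is the part inside a round ball of
$$\left\{\left(\sqrt{(A^2+s^2)/2}\;e^{2i\theta},\ se^{-i\theta}\right);\ s,\theta\in\R\right\},\qquad A>0.$$
The distance to the origin has a non-degenerate minimum along the core circle, and no other critical points. After a perturbation it has one minimum and one saddle. The complement of the band in the ball therefore has a cyclic group generated by a meridian. Its order is two, since the band is non-orientable.

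By the Seifert--van Kampen theorem, the complement of the Lagrangian has the group $G_K/\langle\!\langle\mu^2\rangle\!\rangle$. When $K$ is the $(2,n)$-torus knot, this is the dihedral group of order $2n$. \qed

\begin{thebibliography}{DRGI16}

\bibitem[Aud90]{Aud} M.~Audin. Quelques remarques sur les surfaces lagrangiennes de Givental. \emph{J. Geom. Phys.} 7 (1990).

\bibitem[Boy88]{Boy} J.~Boyle. Classifying 1-handles attached to knotted surfaces. \emph{Trans. Amer. Math. Soc.} 306 (1988).

\bibitem[Cha10]{Cha} B.~Chantraine. Lagrangian concordance of Legendrian knots. \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem[CFP17]{CFP} V.~Colin, E.~Ferrand, and P.~Pushkar. Positive isotopies of Legendrian submanifolds and applications. \emph{Int. Math. Res. Not.} (2017).

\bibitem[DR16]{DR16} G.~Dimitroglou Rizell. Legendrian ambient surgery and Legendrian contact homology. \emph{J. Symplectic Geom.} 14 (2016).

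\bibitem[DR24]{DR24} G.~Dimitroglou Rizell. Lagrangian approximation of totally real concordances. arXiv:2408.16614.

\bibitem[DRGI16]{DGI} G.~Dimitroglou Rizell, E.~Goodman, and A.~Ivrii. Lagrangian isotopy of tori in $S^2\times S^2$ and $\C P^2$. \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem[DRL25]{DL} G.~Dimitroglou Rizell and M.~G. Lawrence. Rationally convex surfaces with hyperbolic complex tangencies. arXiv:2502.03357.

\bibitem[DS95]{DS} J.~Duval and N.~Sibony. Polynomial convexity, rational convexity, and currents. \emph{Duke Math. J.} 79 (1995).

\bibitem[EF09]{EF} Y.~Eliashberg and M.~Fraser. Topologically trivial Legendrian knots. \emph{J. Symplectic Geom.} 7 (2009).

\bibitem[EM13]{EM} Y.~Eliashberg and E.~Murphy. Lagrangian caps. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem[FS97]{FS} R.~Fintushel and R.~Stern. Surfaces in 4-manifolds. \emph{Math. Res. Lett.} 4 (1997).

\bibitem[FT97]{FT} D.~Fuchs and S.~Tabachnikov. Invariants of Legendrian and transverse knots in the standard contact space. \emph{Topology} 36 (1997).

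\bibitem[Giv86]{Giv} A.~Givental. Lagrangian imbeddings of surfaces and the open Whitney umbrella. \emph{Funct. Anal. Appl.} 20 (1986).

\bibitem[Gol26]{Gol} R.~Golovko. Non-decomposable Lagrangian endoconcordances and Khovanov homology. arXiv:2608.27316.

\bibitem[Gua26]{Gua} R.~Guadagni. Non-decomposable cobordisms via Lagrangian moves. arXiv:2609.35048.

\bibitem[Kam17]{Kam} S.~Kamada. \emph{Surface-knots in 4-space}. Springer, 2017.

\bibitem[Kim06]{Kim} H.~J. Kim. Modifying surfaces in 4-manifolds by twist spinning. \emph{Geom. Topol.} 10 (2006).

\bibitem[Lin16]{Lin} F.~Lin. Exact Lagrangian caps of Legendrian knots. \emph{J. Symplectic Geom.} 14 (2016).

\bibitem[Nem09]{Nem} S.~Nemirovski. Lagrangian Klein bottles in $\R^{2n}$. \emph{Geom. Funct. Anal.} 19 (2009).

\bibitem[NS16]{NS} S.~Nemirovski and K.~Siegel. Rationally convex domains and singular Lagrangian surfaces in $\C^2$. \emph{Invent. Math.} 203 (2016).

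\bibitem[Sat00]{Sat} S.~Satoh. Virtual knot presentation of ribbon torus-knots. \emph{J. Knot Theory Ramifications} 9 (2000).

\bibitem[Sau04]{Sau} D.~Sauvaget. Curiosit\'es lagrangiennes en dimension 4. \emph{Ann. Inst. Fourier} 54 (2004).

\bibitem[She09]{She} V.~Shevchishin. Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups. \emph{Izv. Math.} 73 (2009).

\bibitem[Zee65]{Zee} E.~C. Zeeman. Twisting spun knots. \emph{Trans. Amer. Math. Soc.} 115 (1965).

\end{thebibliography}

\end{document}
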